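\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The free boundary in a $p$-Laplace heat conduction problem]{Analyticity of the free boundary in a heat conduction problem for all $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

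\begin{abstract}
We consider optimal insulation for a weakly coupled $p$-Laplace system with nonconstant boundary temperatures and a nonlinear cost. For every $1<p<\infty$ we prove that the free boundary is analytic outside a compact set of dimension less than $n-1$. In the plane this set is empty. For $p=2$ it obeys the same bounds as in the Alt--Caffarelli problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A classical design problem asks how a given volume of insulating material should be placed along a heated surface so that as little heat as possible is lost. In the version considered here, one layer of material serves $m\ge1$ temperature distributions. Each of them is $p$-harmonic inside the layer and vanishes beyond it, and the loss is a nonlinear function of the $m$ fluxes. We are concerned with the smoothness of the free boundary of an optimal layer.

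For a constant temperature and a linear cost, the loss is a Dirichlet integral. This case was reduced to the theory of Alt and Caffarelli \cite{AC} in \cite{AAC} for the Laplacian, and in \cite{FMW,OT} for the $p$-Laplacian. Nonconstant temperatures were treated for the Laplacian by Aguilera, Caffarelli and Spruck \cite{ACS}, and nonlinear costs by Teixeira \cite{T1}; see \cite{T2} for an existence theory with degenerate operators. The work closest to ours is that of Fotouhi, Safdari and Shahgholian \cite{FSS}. They introduced the system and obtained existence, Lipschitz continuity, nondegeneracy and measure estimates for every $p$. For $p=2$ only, they proved that the free boundary is analytic outside an $\cH^{n-1}$-null set. For $p=2$, $m=1$ and a linear cost, the dimension of this set was estimated by Mazzoleni, Tortone and Velichkov \cite{MTV}, using the stable solutions of \cite{BMMTV}.

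Our objective is to remove the restriction $p=2$ from the regularity theorem of \cite{FSS}, and to estimate the singular set. To our knowledge, the results for $p\ne2$ are new even for one equation with a linear cost.

The difficulty lies in the free boundary condition. It involves an adjoint state, which solves the linearized $p$-Laplace equation across the whole layer. This equation degenerates at the critical points of the temperatures, and these may a priori accumulate at the free boundary. We therefore avoid differentiating the cost. We bound the effect of a local modification by a flux through a nearby annulus, and we prove an $L^1$ estimate which keeps this flux from concentrating at the free boundary. Near a flat point we then modify the solution simultaneously in many balls where flatness fails. The gain is proportional to the total volume of these balls, while the error caused by the critical points is of lower order. Hence there are no such balls, and an adjoint state can be constructed locally.

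We now describe the setting, which is that of \cite{FSS}. Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded open set with $|\Omega|>1$. For $1<p<\infty$ put $A(\xi)=|\xi|^{p-2}\xi$ and $\Delta_pu=\dv A(\nabla u)$. On $\partial\Omega$ write $A_\nu u=A(\nabla u)\cdot\nu$, where $\nu$ is the outer normal. The boundary temperatures $\varphi^1,\dots,\varphi^m$ are positive and of class $C^{1,\alpha}$. (In \cite{FSS} they are said to be $C^1$, but the solutions are treated as $C^1$ up to $\partial\Omega$; our assumption guarantees this by \cite{Lie}.) The cost $\Gamma:\partial\Omega\times\R^m\to\R$ is continuous, and:
\begin{enumerate}
\item $\Gamma(x,\xi)$ is convex in $\xi$;
\item $\partial_{\xi_i}\Gamma$ is bounded below by a positive constant when $\xi_i$ is bounded below, and is bounded above when $\xi_i$ is bounded above;
\item $\partial_{\xi_i}\Gamma$ is $C^1$ in $x$.
\end{enumerate}
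Let $V$ consist of the maps $\uu\in W^{1,p}(\Omega;\R^m)$ such that $u^i\ge0$ and $\Delta_pu^i\ge0$ in $\Omega$, $\Delta_pu^i=0$ near $\partial\Omega$, and $u^i=\varphi^i$ on $\partial\Omega$. The problem is to minimize
\begin{equation}\label{eq:main}
J(\uu)=\int_{\partial\Omega}\Gamma(x,A_\nu u^1,\dots,A_\nu u^m)\,d\cH^{n-1}
\quad\text{among }\uu\in V\text{ with }\big|\{|\uu|>0\}\big|=1 .
\end{equation}
For $0<\varepsilon<1$ the penalized functional is
\[
J_\varepsilon(\uu)=J(\uu)+f_\varepsilon\big(|\{|\uu|>0\}|\big),\qquad
f_\varepsilon(t)=1+\max\{\varepsilon(t-1),(t-1)/\varepsilon\}.
\]
It has a minimizer over $V$, and for small $\varepsilon$ its minimizers satisfy the volume constraint \cite[Theorems 2.10 and 4.3]{FSS}. Thus every solution of \eqref{eq:main} minimizes some $J_\varepsilon$. For a minimizer we set $U=\{|\uu|>0\}$ and $E=\Omega\setminus U$. A point $x\in\partial E$ is \emph{regular} if
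\[
u^i(x+y)=\lambda_i(y\cdot\nu)^++o(|y|),\qquad i=1,\dots,m,
\]
for some unit vector $\nu$ and some $\lambda_i>0$. We denote the set of regular points by $\cR$ and put $\Sigma=\partial E\setminus\cR$.

\begin{thm}\label{thm:A}
Let $1<p<\infty$, $n\ge2$, $m\ge1$, and let $\uu$ be a solution of \eqref{eq:main}, or any minimizer of $J_\varepsilon$ over $V$. Then $\cR$ is relatively open in $\partial E$ and is a real analytic hypersurface, and $\uu|_U$ is analytic up to $\cR$. The set $\Sigma$ is compact, and its upper Minkowski dimension is less than $n-1$.
\end{thm}

Let $n^*$ be the first dimension in which $\int|\nabla w|^2+\chi_{\{w>0\}}$ has a singular one-homogeneous minimizer. One has $5\le n^*\le7$ by \cite{JS,DJ}, and $n^*=7$ by the recent preprint \cite{OAI}.

\begin{thm}\label{thm:B}
Let $\uu$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item If $n=2$, then $\Sigma=\emptyset$ for every $1<p<\infty$. Thus the free boundary consists of finitely many disjoint closed analytic curves.
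\item If $p=2$, then $\Sigma$ is empty for $n<n^*$, is finite for $n=n^*$, and has Hausdorff dimension at most $n-n^*$ for $n>n^*$.
\end{enumerate}
\end{thm}

Part (2) extends \cite{MTV} to systems and nonlinear costs. We obtain it by showing that the blowups are minimizers, whereas \cite{MTV} works with stable cones. (The critical dimension for those is now also known to be seven; see \cite{FR}.) For minimizers of the scalar energy $\int|\nabla w|^p+\chi_{\{w>0\}}$, De Rosa, Neumayer and Yu \cite{DNY} proved that the singular set is empty in the plane and has dimension less than $n-2$ otherwise. Part (1) matches this in the plane. We do not reach their bound for our problem when $n\ge3$ and $p\ne2$.

\subsection{Structure of the paper}

In Section 2 we recall the basic properties of minimizers, derive a local inequality from minimality, and prove the $L^1$ estimate. In Section 3 we study blowups and show that flatness passes to all smaller scales. Section 4 contains the free boundary condition and the proof of Theorem \ref{thm:A}. Section 5 is devoted to Theorem \ref{thm:B}.

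\section{The Penalized Problem}

From now on $\uu$ minimizes $J_\varepsilon$ over $V$. We write $d=\dist(\cdot,E)$ and $f^\pm=\max(\pm f,0)$, and $sB$ is the concentric dilate of a ball $B$. Sobolev functions are taken quasicontinuous, and those in $W^{1,p}_0$ are extended by zero. We use freely the standard theory of $p$-harmonic functions \cite{HKM} and their $C^{1,\alpha}$ estimates.

By Sections 2 and 3 of \cite{FSS}, $E$ is compact, $\uu$ is Lipschitz, and each $u^i$ is positive and $p$-harmonic in $U$. The components are comparable by the comparison principle. Hence \cite[Theorem 3.1 and Corollaries 3.3, 3.4]{FSS} give $L\ge2$ and $0<r_0<\frac13\dist(E,\partial\Omega)$ such that, for $x\in\partial E$, $r\le r_0$ and all $i$,
\begin{equation}\label{eq:basic}
\begin{gathered}
|\nabla u^i|\le L\quad\text{and}\quad d/L\le u^i\le Ld\quad\text{in }B_r(x),\\
\sup_{B_r(x)}u^i\ge r/L,\qquad |E\cap B_r(x)|\ge|B_r|/L .
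\end{gathered}
\end{equation}

A \emph{blowup} is a locally uniform limit of rescalings $\uu_k=\uu(x_k+r_k\,\cdot)/r_k$, where $x_k\in\partial E$ and $r_k\to0$. We use the letters $U,E,d$ and the term regular point for rescalings and blowups as well. Blowups are $p$-harmonic where positive and satisfy \eqref{eq:basic} for all $r$. They form a compact class, invariant under rescaling at free boundary points. As usual, \eqref{eq:basic} implies that along a convergent sequence the two phases converge locally in Hausdorff distance and in measure. The gradients converge a.e., and locally uniformly in the limiting positivity set. A \emph{blowdown} of a blowup $\uu$ is a limit of $\uu(R\,\cdot)/R$ along a sequence $R\to\infty$. A \emph{half-space map} has components $\lambda_i(x\cdot\nu)^+$.

Put $c_0=1/(6L^2)$, and for $x\in U$ let
\[
\hat B_x=B_{(1-c_0)d(x)}(x),\qquad \check B_x=B_{(1-2c_0)d(x)}(x).
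\]
By \eqref{eq:basic}, $\check B_x$ contains a point where $u^i=u^i(x)/2$. Harnack's inequality for $\sup_{\hat B_x}u^i-u^i$ then gives $\sup_{\hat B_x}u^i\ge(1+c)u^i(x)$. Iterating this as in \cite{Caf}, we obtain a polygonal path along whose vertices $u^i$ grows geometrically. Therefore, at the scales where \eqref{eq:basic} holds,
\begin{equation}\label{eq:chain}
\text{the component of $U\cap B_r(x)$ containing $x$ has a point where $d\ge cr$.}
\end{equation}

\begin{lem}\label{lem:ae}
For $\uu$ and for each blowup, $\partial E$ is $(n-1)$-Ahlfors regular and $\cH^{n-1}$-almost all of its points are regular.
\end{lem}

\begin{proof}
For $\uu$ this is \cite[Theorem 3.5]{FSS}. The argument, which comes from \cite[Section 4]{AC}, uses only \eqref{eq:basic} and the equation. Indeed, $\Delta_pu^i(B_r(x))\simeq r^{n-1}$ for $x\in\partial E$, from above by the gradient bound and from below by compactness and the strong minimum principle. So $\partial E$ is Ahlfors regular and $\Delta_pu^i=q^i\cH^{n-1}|_{\partial E}$. Both phases have positive density, so almost every point of $\partial E$ lies in the reduced boundary. At almost every such point, each blowup of $u^i$ is a nonnegative Lipschitz $p$-harmonic function on a fixed half-space, vanishing on its boundary. It is therefore linear, and its slope is $(q^i)^{1/(p-1)}$.
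\end{proof}

We say that $\uu$ is \emph{$\sigma$-flat} in $B_r(x)$, where $x\in\partial E$, if there are a unit vector $\nu$ and $\lambda_i\in[1/L,L]$ such that
\[
\big|u^i(y)-\lambda_i((y-x)\cdot\nu)^+\big|\le\sigma r\qquad\text{for all }y\in B_r(x)\text{ and all }i .
\]
For small $\sigma$, this has the following consequences, by \eqref{eq:basic}, \eqref{eq:chain} and the $C^{1,\alpha}$ estimate respectively.
\begin{itemize}
\item[(a)] In $B_{r/2}(x)$ we have $\{(y-x)\cdot\nu>C\sigma r\}\subset U\subset\{(y-x)\cdot\nu>-C\sigma r\}$.
\item[(b)] Only one component of $U$ meets $B_{r/2}(x)$.
\item[(c)] If $|y-x|=d(y)=r/2$, then $|\nabla u^i(y)|\ge\kappa_0:=1/(2L)$ for all $i$.
\end{itemize}
We fix $\sigma_0$ so small that these hold, together with two known results.
\begin{itemize}
\item[(d)] Where $\uu$ is $\sigma_0$-flat at all points and all small scales, $U$ is Reifenberg flat, hence non-tangentially accessible (NTA) \cite{KT}.
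\item[(e)] A global minimizer of $\int|\nabla w|^p+\Lambda\chi_{\{w>0\}}$, $\Lambda>0$, which is $\sigma_0$-flat in $B_R$ for all large $R$ is a half-space solution. This follows by rescaling the $C^{1,\alpha}$ estimate for flat free boundaries in \cite{DP}.
\end{itemize}
The linearized equations degenerate on the set
\[
Z_\kappa=\{x\in U:\min_i|\nabla u^i(x)|<\kappa\}\ \text{ if }p\ne2,\qquad Z_\kappa=\emptyset\ \text{ if }p=2 .
\]
We write $Z=Z_{\kappa_0}$.

A \emph{competitor} is a Lipschitz map $\yy$ such that $S=\spt(\yy-\uu)$ is compact, and whose components are nonnegative and have a common positivity set $U'$. We set
\[
\cE^i(\yy)=\int|\nabla y^i|^p-|\nabla u^i|^p,\qquad \cV(\yy)=\int\chi_{U'}-\chi_U .
\]
Let $B\supset S$ be a ball centered on $\partial E$, of radius at most $r_0$. The \emph{replacement} of $y^i$ in $B$ is the function $z^i\in y^i+W^{1,p}_0(B\cap U')$ that is $p$-harmonic in $B\cap U'$. It is bounded and nonnegative, and in $B$ the distribution $\Delta_pz^i$ is a nonnegative measure carried by $B\setminus U'$. We usually drop the index $i$, and we put
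\[
W=z-u,\quad F=A(\nabla z)-A(\nabla u),\quad \cD=F\cdot\nabla W,\quad Y=uF-(p-1)WA(\nabla z).
\]
Since $\cD\simeq(|\nabla u|+|\nabla W|)^{p-2}|\nabla W|^2\simeq|F||\nabla W|$ and $|\nabla u|\le L$, we have
\begin{equation}\label{eq:elem}
|\nabla W|^p\le C(1+\cD),\qquad |F|\le\delta+C_\delta\cD\quad\text{for every }\delta>0 .
\end{equation}
By Young's inequality,
\[
\cD_1:=|\nabla u|^p-pA(\nabla z)\cdot\nabla u+(p-1)|\nabla z|^p\ge0 .
\]
Exchanging $u$ and $z$ defines $\cD_2\ge0$, and $\cD_1+\cD_2=p\cD$. Where $u$ and $z$ are both $p$-harmonic, $\dv Y=-\cD_1$.

We shall need a Kato-type version of the last identity. For $0\le\phi\in C_c^\infty(U\setminus S)$, test both equations with $\phi\min(W^\mp/\delta,1)$ and let $\delta\to0$. This shows that $\underline z=\min(z,u)$ is a supersolution and $\max(z,u)$ is a subsolution in $U\setminus S$. Hence
\[
\mu:=-\Delta_p\underline z\ge0\quad\text{and}\quad-\Delta_pz\le\mu\qquad\text{in }U\setminus S .
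\]
Let $\zeta\ge0$ be Lipschitz and vanish near $S$. As $Y$ and $\mu$ vanish outside $\overline B$, we may cut $\zeta$ off near $\partial\Omega$. Testing $\Delta_p\underline z$ with $\zeta(pu-(p-1)\underline z)\ge\zeta u$, and $\Delta_pu$ with $\zeta u$, we get
\begin{equation}\label{eq:kato}
\int_{\{W<0\}}Y\cdot\nabla\zeta\ge\int\zeta u\,d\mu+\int_{\{W<0\}}\zeta\cD_1\ge0 .
\end{equation}
Next let $G\ge0$ be Lipschitz with compact support in $B$. Testing $\Delta_pz$ with $G(py-(p-1)z)$ and $\Delta_pu$ with $Gu$, and using Young's inequality, we get
\begin{equation}\label{eq:energy}
-\int\big(Y+p(y-u)A(\nabla z)\big)\cdot\nabla G\le\int G\,\big(|\nabla y|^p-|\nabla u|^p\big).
\end{equation}

\begin{lem}\label{lem:local}
There are $c_1,C_1>0$ such that, for all $\yy$ and $B$ as above and every Lipschitz $\eta:B\to[0,1]$ which has compact support and equals $1$ near $S$,
\begin{equation}\label{eq:local}
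0\le\max\{\varepsilon\cV(\yy),\cV(\yy)/\varepsilon\}+\sum_{i=1}^m\Big(c_1\cE^i(\yy)-C_1\int_{\{W^i<0\}}Y^i\cdot\nabla\eta\Big).
\end{equation}
\end{lem}

\begin{rem*}
This inequality is invariant under rescaling. We make no further use of $\Gamma$ or of the fixed boundary.
\end{rem*}

\begin{proof}
Let $v^i\in y^i+W_0^{1,p}(U')$ be $p$-harmonic in $U'$. Then $\mathbf v\in V$ and $\{|\mathbf v|>0\}\subset U'$. Each $v^i$ is $p$-harmonic and uniformly bounded in a fixed neighborhood of $\partial\Omega$, so the fluxes $A_\nu v^i$ lie in a fixed bounded set \cite{Lie}. By assumption (2),
\[
J(\mathbf v)-J(\uu)\le\sum_i\int_{\partial\Omega}\varphi^i\big(c_1(A_\nu v^i-A_\nu u^i)+C_1(A_\nu v^i-A_\nu u^i)^+\big).
\]
Integration by parts gives $\int_{\partial\Omega}\varphi(A_\nu v-A_\nu u)=\int|\nabla v|^p-|\nabla u|^p\le\cE(\yy)$. By \eqref{eq:kato} with $\zeta=1-\eta$, it remains to prove
\begin{equation}\label{eq:flux}
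\int_{\partial\Omega}\varphi(A_\nu v-A_\nu u)^+\le I:=\int(1-\eta)u\,d\mu .
\end{equation}

Let $\phi\in W_0^{1,p}(U')$ satisfy $0\le\phi\le z$. The function $\tilde\phi=(1-\eta)\min(\phi,u)$ belongs to $W_0^{1,p}(U\setminus S)$, and $\phi-\tilde\phi\in W_0^{1,p}(B\cap U')$. Hence
\[
\int\big(A(\nabla z)-A(\nabla v)\big)\cdot\nabla\phi=\int A(\nabla z)\cdot\nabla\tilde\phi\le\int\tilde\phi\,d\mu\le I .
\]
Take $\phi=\zeta_sz\min((z-v)^+/\delta,1)$, where $\zeta_s=\min(\dist(\cdot,\partial\Omega)/s,1)$. The term in which the last factor is differentiated is nonnegative. Letting $\delta\to0$, we obtain
\[
\int_{\{z>v\}}\big(A(\nabla z)-A(\nabla v)\big)\cdot(z\nabla\zeta_s+\zeta_s\nabla z)\le I .
\]
Near $\partial\Omega$ the functions $z=u$ and $v$ are $C^1$ and have the same trace. Wherever $A_\nu v-A_\nu u\ne0$, it has the sign of $u-v$ along the inner normal. So, as $s\to0$, the term with $\nabla\zeta_s$ tends to the left side of \eqref{eq:flux}. Since $\int A(\nabla v)\cdot\nabla(z-v)^+=0$, the other term tends to $\int_{\{z>v\}}|\nabla z|^p-|\nabla v|^p$, which is nonnegative by convexity.
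\end{proof}

The next estimate holds regardless of the critical set of $u$.

\begin{lem}\label{lem:key}
For every $\tau>0$,
\[
\int_{B\cap\{u<\tau\}}|W|\,|\nabla u|^p\le C(p)\,\tau\int_B\cD .
\]
\end{lem}

\begin{proof}
Write $\mu_u=\Delta_pu$ and $\mu_z=\Delta_pz$ in $B$. Testing with $W$ gives
\[
\int\cD=\int u\,d\mu_z+\int z\,d\mu_u .
\]
Let $g(s)=(1-s/\tau)^+$ and $\bar g(s)=\int_0^sg$, so that $0\le\bar g(s)\le s$. Testing $\mu_u$ with $g(u)|W|$ gives
\[
\frac1\tau\int_{\{u<\tau\}}|W||\nabla u|^p=\int z\,d\mu_u+\int g(u)\operatorname{sgn}(W)\,A(\nabla u)\cdot\nabla W .
\]
Now test $\mu_z-\mu_u$ with $\bar g(u)\,W/\max(|W|,\delta)$. Discarding the nonnegative term containing $\cD$ and letting $\delta\to0$, we find
\[
\int g(u)\operatorname{sgn}(W)\,F\cdot\nabla u\le\int u\,d\mu_z .
\]
Finally, we have the algebraic identity
\[
F\cdot\nabla u-(p-1)A(\nabla u)\cdot\nabla W=\tfrac1p\big((p-1)\cD_2-\cD_1\big),
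\]
whose right side is at most $p\cD$ in absolute value. These four relations prove the lemma.
\end{proof}

Fix $\theta\in(0,c_0)$ with $\theta^n<2^{-n-1}/L$.

\begin{lem}\label{lem:layer}
Let $B_j\subset\frac12B$ be finitely many disjoint balls centered on $\partial E$, with radii at most $t$ and total volume $\beta$. Let $\yy$ be an $M$-Lipschitz competitor with $S\subset\bigcup\theta B_j$. Then
\begin{equation}\label{eq:rough}
\int_B\cD\le C\beta,\qquad|W|\le Ct,\qquad|Y|\le C(d+t)(1+\cD),
\end{equation}
and for all $\kappa>0$ and $\tau\ge t$,
\begin{equation}\label{eq:layer}
\int_{\frac12B\cap\{d<\tau\}\setminus Z_\kappa}|W|+|Y|\le C_\kappa\tau\beta .
\end{equation}
Apart from $\kappa$, the constants depend only on $n,p,L,M$.
\end{lem}

\begin{proof}
By \eqref{eq:basic} and the choice of $\theta$, both $u$ and $z$ vanish on a fixed fraction of each $\frac12B_j$. Let $\psi$ be a sum of standard cutoffs, supported in the balls $B_j$ and equal to $1$ on $\frac12B_j$. Then $(1-\psi)W\in W_0^{1,p}(B\cap U)$, and Poincar\'e's inequality gives
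\[
\int\cD=\int A(\nabla z)\cdot\nabla(y-u)-\int A(\nabla u)\cdot\nabla(\psi W)\le C\int_{\bigcup B_j}1+|\nabla W|+|\nabla W|^{p-1}.
\]
By \eqref{eq:elem} and Young's inequality, $\int\cD\le C\beta$.

Let $s$ be the supremum of $z$ over $\bigcup\frac14B_j$. Comparison in $B\cap U\cap U'$ gives $-Lt\le W\le s$. Thus $s+Lt-z$ is a nonnegative supersolution in $B_j$, and the weak Harnack inequality gives $s\le(1-c)(s+Lt)$. Hence $|W|\le Ct$, and \eqref{eq:elem} yields
\[
|Y|\le C(d|F|+|W|+t\cD).
\]
This proves \eqref{eq:rough}. It also shows that $\bigcup B_j$ contributes at most $Ct\beta$ to \eqref{eq:layer}. On the rest of $E$ the integrand vanishes. It remains to integrate $|W|+d|F|$ over the points $x\in\frac12B\cap U$ which have $d(x)<\tau$ and lie outside $Z_\kappa\cup\bigcup B_j$. For these points $\hat B_x\subset B\cap U\setminus S$, since $\theta<c_0$.

Let $p\ne2$. There is a ball $Q=B_{cd(x)}(x)$, with $c$ small and depending on $\kappa$, such that $|\nabla u|\ge\kappa/2$ on $4Q$. We claim that
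\[
\int_Qd|F|\le C\int_{4Q}|W|+d\,\cD .
\]
If $z(x)/d(x)$ exceeds a large constant, then $W\ge d$ on $Q$ by Harnack's inequality, and the claim follows from $|F|\le C(1+\cD)$. Otherwise $|\nabla z|\le C$ on $4Q$, so $W$ solves a uniformly elliptic linear equation there. The claim then follows from Caccioppoli's inequality and local boundedness. We now sum over a covering for which the balls $4Q$ have bounded overlap, and apply Lemma \ref{lem:key}.

Let $p=2$, and let $z_+$ and $z_-$ be the replacements of $\max(y,u)$ and $\min(y,u)$. Then $z_+-z_-\ge|W|$, and $z_+-z_-$ is harmonic in $\hat B_x$. The mean of $|\nabla u|^2$ on $\check B_x$ is bounded below, because $u$ drops by half in this ball. Harnack's inequality and the gradient estimate give
\[
|W(x)|+d(x)|F(x)|\le\frac{C}{|\check B_x|}\int_{\check B_x}(z_+-z_-)|\nabla u|^2 .
\]
We integrate in $x$ and apply Lemma \ref{lem:key} to $z_+$ and $z_-$.
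\end{proof}

\section{Blowups of solutions to the penalized problem}

A ball $B_r(x)$ with $x\in\partial E$ is \emph{$M$-improvable} if there is an $M$-Lipschitz competitor with
\[
S\subset B_{\theta r}(x),\qquad\cV(\yy)\le0,\qquad\cE^i(\yy)\le-|B_r|/M\quad\text{for all }i .
\]
A blowup is \emph{improvable} if it has a competitor $\yy$ with $\cV(\yy)<0$ and $\cE^i(\yy)<0$ for all $i$. Suppose that $\uu_k$ converges to such a blowup, and put
\begin{equation}\label{eq:glue}
\yy_k=\psi\yy+(1-\psi)\uu_k ,
\end{equation}
where $\psi$ is a cutoff equal to $1$ near $S$. The changes of energy and volume converge. So there are $R,M\ge1$ such that $B_R$ is $M$-improvable for $\uu_k$ when $k$ is large.

Where $Z$ is empty, the matrix $a=A'(\nabla u)$ is symmetric and uniformly elliptic, $|\nabla a|\le C/d$, and $a\nabla u=(p-1)A(\nabla u)$ is divergence free. If moreover $U$ is NTA there, we have the boundary Harnack principle \cite{CFMS,JK} in the following form. Let $h\ge0$ solve $\dv(a\nabla h)=0$ in $U\cap B_r(x)$ and vanish on $\partial E\cap B_r(x)$, where $x\in\partial E$. Then the scale-invariant $C^\alpha$ norm of $h/u$ on $\overline U\cap B_{r/C}(x)$ is at most $Cr^{-1}\sup h$.

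\begin{lem}\label{lem:collective}
Let $\uu_k$ converge to a blowup $\uu_0$ whose positivity set $U_0$ is NTA and for which $Z=\emptyset$. Let $M\ge1$ and $t_k\to0$. Then the following cannot hold for all $k$: there is a finite family of disjoint $M$-improvable balls for $\uu_k$, contained in $B_1$, with radii at most $t_k$ and total volume $\beta_k>0$, such that
\[
Z(\uu_k)\cap B_4\subset\{d_k\le t_k\},\qquad|Z(\uu_k)\cap B_4|\le M\beta_k .
\]
\end{lem}

\begin{proof}
Suppose it does. Perform all the improvements at once, and take the replacement in $B=B_8$. Fix a component $i$, and write $u=u_0^i$ and $a=A'(\nabla u)$. By \eqref{eq:layer}, and by \eqref{eq:rough} on the set $Z(\uu_k)$,
\begin{equation}\label{eq:tight}
\int_{B_4\cap\{d_k<\tau\}}|W_k|+|Y_k|\le C\tau\beta_k\qquad\text{for }\tau\ge t_k .
\end{equation}
Since $W_k\to0$ uniformly, $W_k$ solves linear equations whose coefficients tend to $a$ in $C^\alpha_{\rm loc}(U_0\cap B_4)$. Along a subsequence, therefore, $W_k/\beta_k\to\omega$ in $C^1_{\rm loc}(U_0\cap B_4)$, where $\dv(a\nabla\omega)=0$. By \eqref{eq:tight},
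\[
Y_k/\beta_k\to X:=(ua\nabla\omega-\omega a\nabla u)\chi_{U_0}\ \text{ in }L^1(B_4),\qquad\int_{B_4\cap\{0<d<\tau\}}|\omega|+|X|\le C\tau .
\]
Let $G\ge0$ be Lipschitz with compact support in $B_4$. The energy decreases in each of the balls, so the right side of \eqref{eq:energy} is at most $C_Gt_k\beta_k$. Also $\int|y_k-u_k||A(\nabla z_k)|\le Ct_k\beta_k$. Hence
\begin{equation}\label{eq:sign}
\int X\cdot\nabla G\ge0 .
\end{equation}

We claim that $\omega\ge-Cu$ in $U_0\cap B_3$. Let $0\le f\in C_c^\infty(U_0\cap B_3)$, and let $h\in W^{1,2}_0(U_0\cap B_8)$ solve $-\dv(a\nabla h)=f$. Let $0\le\psi\in C_c^\infty(B_4)$ equal $1$ on $B_{7/2}$. By the boundary Harnack principle, $G=\psi h/u$ is $C^\alpha$. Interior estimates for the functions $h-\lambda u$, $\lambda\in\R$, then give $|\nabla G|\le C_fd^{\alpha-1}$. The mollifications of a nonnegative $C^\alpha$ extension of $G$ obey the same bound, and $\int|X|d^{\alpha-1}<\infty$. So \eqref{eq:sign} holds for this $G$. We have
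\[
X\cdot\nabla G=u^2a\nabla G\cdot\nabla(\omega/u),\qquad\dv(u^2a\nabla G)=u\dv\big(a\nabla(\psi h)\big).
\]
Integrate by parts with a cutoff that passes from $0$ to $1$ in $\{s<u<2s\}$. The cutoff produces an error of at most $Cs^{-1}\int_{\{s<u<2s\}}|\omega|u|\nabla G|\le C_fs^\alpha$. Letting $s\to0$, we get
\[
0\le\int\omega f-\int\omega\big(2a\nabla h\cdot\nabla\psi+h\dv(a\nabla\psi)\big).
\]
The boundary Harnack principle, applied in each variable, bounds the Green function by $Cu(x)u(x')$ for $x\in B_3$ and $x'\in B_5\setminus B_{13/4}$. Thus $h/d+|\nabla h|\le C\int uf$ on $\spt\nabla\psi$, and so $\int\omega f\ge-C\int uf$. This proves the claim.

Now $\omega^-$ is a subsolution with $0\le\omega^-\le Cu$. By Caccioppoli's inequality it has finite energy up to $\partial U_0$, locally in $B_3$. Take a cutoff $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then
\[
\int_{\{\omega<0\}}X\cdot\nabla\eta=\int a\nabla u\cdot\nabla(\eta\omega^-)-\int a\nabla\omega^-\cdot\nabla(\eta u)\ge0 .
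\]
Since $X=0$ a.e.\ on $\{\omega=0\}$, the left side is the limit of $\beta_k^{-1}\int_{\{W_k<0\}}Y_k\cdot\nabla\eta$. This holds for every $i$. Dividing \eqref{eq:local} by $\beta_k$ and passing to the limit, we reach the contradiction $0\le-c_1m/M$.
\end{proof}

\begin{cor}\label{cor:single}
Suppose that near $x_0\in\partial E$ the set $U$ is NTA and $Z$ is empty. Then no blowup with centers $x_k\to x_0$ is improvable.
\end{cor}

\begin{proof}
Otherwise the balls $B_{Rr_k}(x_k)$ are $M$-improvable for some $R$ and $M$. Rescale at $x_k$ by $\sqrt{r_k}$, and apply Lemma \ref{lem:collective} to a single ball.
\end{proof}

Next we compare two components $u=u^1$ and $v=u^j$. We say that (H) holds at $x\in U$ if, for every function of the form $f=\pm(\lambda u+b-v)$ with $\lambda,b\in\R$,
\[
f\ge0\text{ in }\hat B_x\quad\Longrightarrow\quad\sup_{\check B_x}f\le C_H\inf_{\check B_x}f .\tag{H}
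\]
This is clear for $p=2$. It also holds, with $C_H$ depending on $\kappa$, if $\hat B_x\setminus\check B_x$ contains a concentric annulus of width $\kappa d(x)$ that misses $Z_\kappa$. Indeed, in the annulus $f$ solves a linear equation with coefficients comparable to $(1+|\lambda|)^{p-2}$. This gives Harnack's inequality on the middle sphere, and the comparison principle carries it inside.

For a component $O$ of the positivity set of a blowup, we shall use the following condition.
\begin{itemize}
\item[(C)] For each $\tau>0$ there is $N\ge1$ such that, for all large $R$, any two points of $O\cap B_{2R}\cap\{d\ge\tau R\}$ are joined by a path in $O\cap B_{NR}\cap\{d\ge R/N\}$.
\end{itemize}
By compactness, (C) holds if, in every blowdown, the limit of $O/R$ meets only one component of the positivity set.

\begin{lem}\label{lem:ratio}
\begin{enumerate}
\item If near $x_0\in\partial E$ the set $U$ is NTA and $Z$ is empty, then $v/u$ is H\"older continuous on $\overline U$ near $x_0$.
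\item For a blowup, suppose that $O$ satisfies {\rm(C)} and that {\rm(H)} holds on $O\cap\{d>\delta\}$ for some $\delta>0$. Then $v/u$ is constant on $O$.
\end{enumerate}
\end{lem}

\begin{rem*}
In Reifenberg flat domains, (1) is contained in \cite{LLN}. The claim that starts the proof is in the spirit of \cite{DSS}.
\end{rem*}

\begin{proof}
In case (1), let $O=U$, move the origin to any free boundary point near $x_0$, and let $\delta>0$ be arbitrary. Put $K=11C_H\sqrt L$, and define $\tau$ by $K\sqrt{2L\tau}=1/2$. Let $f$ be as in (H) and $\gamma>0$. We claim that
\begin{equation}\label{eq:claim}
f\ge\gamma u\text{ on }O\cap B_{2R}\setminus\{\delta<d<\tau R\}\quad\Longrightarrow\quad f\ge\gamma u/2\text{ on }O\cap B_{R/2}.
\end{equation}
Rescale so that $R=1$, and suppose the conclusion fails at $x_1$. On $O\cap B_2\cap\{d\le2\tau\}$ consider
\[
\Psi=\frac f{\gamma u}-K\sqrt u+|\cdot-x_1| .
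\]
We have $\Psi(x_1)<1/2$, while $\Psi\ge1/2$ outside $\{\delta<d<\tau\}\cap B_1(x_1)$. So $\Psi$ attains its minimum at a point $x$ of the latter set. Minimality gives
\[
f/\gamma\ge ku+Ku^{3/2}\quad\text{in }\hat B_x,\qquad k:=\frac{f(x)}{\gamma u(x)}-K\sqrt{u(x)}-d(x).
\]
Let $\ell$ be the tangent line of $s\mapsto s^{3/2}$ at $s=u(x)$. The function $f/\gamma-ku-K\ell(u)$ is nonnegative in $\hat B_x$ and equals $d(x)u(x)$ at $x$. At a point of $\check B_x$ where $u=u(x)/2$, it is at least $Ku(x)^{3/2}/10$. By (H), $K\sqrt{u(x)}\le10C_Hd(x)$. Since $u\ge d/L$ and $d(x)\le1$, this contradicts the choice of $K$ and proves \eqref{eq:claim}.

Put $b=2L^3\delta$ and
\[
\overline\lambda(R)=\sup_{O\cap B_R}\frac{v-b}u,\qquad\underline\lambda(R)=\inf_{O\cap B_R}\frac{v+b}u,\qquad\gamma(R)=\big(\overline\lambda(R)-\underline\lambda(R)\big)^+\le L^2 .
\]
Let $R>N\delta$ be a scale at which the paths in (C) exist, and suppose $\gamma=\gamma(2NR)>0$. The functions $f_1=\overline\lambda(2NR)u+b-v$ and $f_2=v+b-\underline\lambda(2NR)u$ are nonnegative in $O\cap B_{2NR}$, and $f_1+f_2\ge\gamma u$. By (H) along the paths, one of them is at least $c\gamma u$ on $O\cap B_{2R}\cap\{d\ge\tau R\}$. On $\{d\le\delta\}$ both are at least $L^2u$, by the choice of $b$. Now \eqref{eq:claim} gives
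\[
\gamma(R/2)\le(1-c/2)\,\gamma(2NR).
\]
In case (1) the paths exist at all small scales, and we let $\delta\to0$. The resulting decay of oscillation, together with $|\nabla(v/u)|\le C/d$, proves (1).

In case (2), $\gamma$ is bounded and nondecreasing, so $\gamma\equiv0$. Hence $|v-\lambda u|\le b$ on $O$ for some $\lambda$. Fix $\lambda'>\lambda$. The function $g=(v-\lambda'u)^+\chi_O$ is bounded, Lipschitz, and supported in a layer $\{d\le T\}$. Let $q=\max(p,2)$. For $s\ge0$, $h>0$ and $R\ge10T$ we have
\[
h^q\,\big|\{g>s+h\}\cap B_R\big|\le C\int_{B_{2R}}|\nabla(g-s)^+|^q\le\frac CR\,\big|\{g>s\}\cap B_{4R}\big| .
\]
The first inequality is Poincar\'e's inequality in balls of radius $2T$ centered on $\partial E$. The second follows by testing the equations of $v$ and $\lambda'u$ with a cutoff times $(g-s)^+$. After $n+1$ iterations we get $|\{g>(n+1)h\}\cap B_R|\le C_h/R$. Letting $R\to\infty$ and then $h\to0$ gives $g=0$. The same argument applies to $(\lambda'u-v)^+\chi_O$ for $\lambda'<\lambda$. Thus $v=\lambda u$ on $O$.
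\end{proof}

For $\xi\in C_c^\infty(\R^n;\R^n)$ with Jacobian matrix $D\xi$, and $e\in\R^n$, set
\[
A_\xi(e)=(\dv\xi)A(e)-D\xi\,A(e)-A'(e)(D\xi)^Te,\qquad A_\xi(0)=0 .
\]
If a Lipschitz function $w\ge0$ is replaced by $w\circ(\mathrm{id}+s\xi)^{-1}$, its $p$-energy and the volume of its positivity set change by
\begin{equation}\label{eq:variation}
s\int A_\xi(\nabla w)\cdot\nabla w\qquad\text{and}\qquad s\int_{\{w>0\}}\dv\xi ,
\end{equation}
up to errors $O(s^2\int|D\xi|^2)$. On a half-space $H=\{x\cdot\nu>0\}$ we have, for $\lambda>0$,
\begin{equation}\label{eq:half}
\int_HA_\xi(\lambda\nu)\cdot\lambda\nu=-(p-1)\lambda^p\int_H\dv\xi .
\end{equation}

Let $\uu$ be a blowup, $O$ a component of $U$, and $w=u^1\chi_O$. We call a Lipschitz function $y\ge0$ \emph{admissible} if $y-w$ has compact support and $y=0$ on $U\setminus O$. We write $\cE(y)$ and $\cV(y)$ for the changes of energy and volume relative to $w$.

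\begin{lem}\label{lem:multiplier}
Suppose that no admissible $y$ has both $\cE(y)<0$ and $\cV(y)<0$. Then there is $\lambda>0$ such that
\begin{equation}\label{eq:AC}
\cE(y)+(p-1)\lambda^p\,\cV(y)\ge0\qquad\text{for all admissible }y .
\end{equation}
If $O=U$, then $w$ is a global minimizer of $\int|\nabla w|^p+(p-1)\lambda^p\chi_{\{w>0\}}$.
\end{lem}

\begin{proof}
Take a blowdown, with positivity set $U_\infty$. By \eqref{eq:chain}, after passing to a subsequence, there is a component of $U_\infty$ whose compact subsets eventually lie in $O/R$. Its boundary has positive $\cH^{n-1}$ measure, so it contains a regular point other than $0$. By (b), there is a ball $B'$ around this point, with $0\notin\overline{B'}$, which for large $R$ meets no component of $U/R$ other than $O/R$. Fix $\xi_1\in C_c^\infty(B';\R^n)$ with $\int_{U_\infty}\dv\xi_1=1$, and put $\xi_R=R\xi_1(\cdot/R)$. Then
\[
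\int_O\dv\xi_R=(1+o(1))R^n,\qquad\int|D\xi_R|^2\le CR^n .
\]

For fields supported away from $\overline{U\setminus O}$, the two integrals in \eqref{eq:variation} are never both negative, and the second does not vanish identically. Hence there is $\Lambda$ such that, for all these fields,
\begin{equation}\label{eq:stationary}
\int_OA_\xi(\nabla w)\cdot\nabla w+\Lambda\dv\xi=0 .
\end{equation}
Blow up at a regular point $x\in\partial O$ with $x/R\in B'$. By \eqref{eq:half}, $\Lambda=(p-1)\lambda^p$, where $\lambda>0$ is the slope of $w$ at $x$.

If $y$ violates \eqref{eq:AC}, choose $b$ with $\cE(y)/\Lambda<b<-\cV(y)$. For large $R$ we have $y=w$ near $\spt\xi_R$. Deform $y$ by $\mathrm{id}+s\xi_R$ with $s=b/\int_O\dv\xi_R$. The result is admissible, and its changes of energy and volume are $\cE(y)-\Lambda b+O(R^{-n})$ and $\cV(y)+b+O(R^{-n})$. Both are negative, a contradiction.

When $O=U$, \eqref{eq:AC} extends from Lipschitz to Sobolev competitors by Lipschitz truncation, which alters a function only on a set of small measure.
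\end{proof}

We can now rule out critical points near flat parts of the free boundary.

\begin{thm}\label{thm:flat}
There is $\sigma_1>0$ with the following property. Suppose the minimizer $\uu$ is $\sigma_1$-flat in $B_r(x_0)$, with $r\le\sigma_1$. Then it is $\sigma_0$-flat in $B_\rho(x)$ for all $x\in\partial E\cap B_{r/4}(x_0)$ and $\rho\le r/4$. Near each such $x$ the set $U$ is NTA and $Z$ is empty, and every blowup centered at $x$ is a half-space map.
\end{thm}

\begin{proof}
\emph{Step 1.} Consider a blowup that is $\sigma_0$-flat in all balls of radius at least $2$ centered on its free boundary. We show that it is either improvable or a half-space map. By (b), $U$ is connected. By (c), $Z\subset\{d<1\}$, so (H) holds on $\{d>1/c_0\}$. All blowdowns have connected positivity sets by (b), so (C) holds. By Lemma \ref{lem:ratio} the components are proportional. If the blowup is not improvable, Lemma \ref{lem:multiplier} applies, and we conclude by (e).

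\emph{Step 2.} Call a ball centered on $\partial E$ \emph{bad} if $\uu$ is not $\sigma_0$-flat in it. A bad ball $B_\rho(x)$ is \emph{$N$-maximal} if there is no bad ball $B_{\rho'}(x')$ with
\begin{equation}\label{eq:next}
|x'-x|\le N\rho,\qquad2\rho\le\rho'\le N\rho .
\end{equation}
We claim that there is a large $N$ such that, for every $N$-maximal bad ball $B_\rho(x)$ with $\rho\le N^{-2}$, some concentric ball of radius in $[\rho,N\rho]$ is $N$-improvable. Otherwise, rescale counterexamples with $N\to\infty$ to unit size. Their limit satisfies the hypothesis of Step 1. It is not a half-space map, because the balls are bad, and it is not improvable, by \eqref{eq:glue}. This is a contradiction. We fix such an $N$.

Starting from a bad ball, we may pass to a larger one satisfying \eqref{eq:next} as long as there is one. The radii at least double. So when the process ends, at a ball of radius $\rho$, the center has moved by at most $N\rho$.

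\emph{Step 3.} Suppose the first assertion fails along a sequence $\sigma_1\to0$. Rescale $B_r(x_0)$ to $B_1$. By (a), every bad ball with center in $B_{1/2}$ and radius at most $1/4$ has radius less than $C\sigma_1/\sigma_0=:K^{-2}$, and $K\to\infty$. Start from a bad ball centered in $B_{1/4}$ and run the above process with $K$ in place of $N$. It stays in $B_{1/2}$ and ends at a $K$-maximal bad ball. Rescale again, so that this ball is $B_1$. Now every bad ball with center in $B_K$ and radius at most $K$ has radius less than $2$.

Let $\mathcal F$ be the family of $N$-maximal bad balls with center in $B_{K/2}$ and radius less than $2$. It contains $B_1$. Let $x\in Z\cap B_{K/8}$, and let $\bar x$ be a nearest point of $E$. By (c) the ball $B_{2d(x)}(\bar x)$ is bad, so $d(x)<1$. Running the process from this ball shows that $x\in2NQ$ for some $Q\in\mathcal F$.

By Vitali's lemma there are $Q_j\in\mathcal F$ such that the balls $2NQ_j$ are disjoint and each $2NQ$, $Q\in\mathcal F$, lies in some $10NQ_j$. Step 2 gives $N$-improvable balls $Q'_j$ with $Q_j\subset Q_j'\subset NQ_j$. Let $\beta(R)$ be the total volume of those $Q_j'$ that lie in $B_R$. For $30N\le R\le K/8$ we have
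\[
c\le\beta(R)\le|B_R|,\qquad|Z\cap B_R|\le(10N)^n\beta(2R).
\]
For large $K$ there is $R\in[K^{1/4},K^{1/2}]$ with $\beta(8R)\le8^{3n}\beta(R)$. Indeed, otherwise $cK^{3n/4}\le\beta(8K^{1/2})\le CK^{n/2}$. For this $R$ we have $|Z\cap B_{4R}|\le C\beta(R)$.

Keep finitely many of the balls $Q_j'\subset B_R$, with total volume at least $\beta(R)/2$, and rescale $B_R$ to $B_1$. Since $R\to\infty$ and $K/R\to\infty$, the limiting blowup is $\sigma_0$-flat at all points and scales. By (c) and (d), this contradicts Lemma \ref{lem:collective}.

The remaining assertions follow from (c), (d), Corollary \ref{cor:single} and Step 1.
\end{proof}

\section{Regularity of the free boundary (case $1<p<\infty$)}

We first derive the free boundary condition in a weak form. The adjoint states are obtained from \eqref{eq:local} by duality, and they are only defined locally.

\begin{lem}\label{lem:adjoint}
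Suppose that near $x_0\in\partial E$ the set $U$ is NTA and $Z$ is empty. Then there are a ball $B'$ centered at $x_0$, a number $\Lambda>0$, and solutions $h^i$ of $\dv(A'(\nabla u^i)\nabla h^i)=0$ in $U\cap B'$, such that $h^i/u^i$ is positive and H\"older continuous on $\overline U\cap B'$, and
\begin{equation}\label{eq:weakFB}
\int_U\Lambda\dv\xi+\sum_{i=1}^mA_\xi(\nabla u^i)\cdot\nabla h^i=0\qquad\text{for all }\xi\in C_c^\infty(B';\R^n).
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a small ball centered at $x_0$, and let $T=U\cap B\setminus\frac12B$. Let $\eta\in C_c^\infty(B)$ be a cutoff equal to $1$ on $\frac12B$. For $\xi\in C_c^\infty(\frac14B;\R^n)$ and small $s>0$, put $\Phi_s=\mathrm{id}+s\xi$ and use the competitor $\uu\circ\Phi_s^{-1}$. Fix $i$, let $z_s$ be the replacement in $B$, and let $a=A'(\nabla u)$.

The function $W_s=z_s\circ\Phi_s-u\in W_0^{1,p}(U\cap B)$ agrees with $z_s-u$ on $T$. It solves $\dv\mathcal A_s(x,\nabla u+\nabla W_s)=0$ in $U\cap B$, where
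\[
\mathcal A_s(x,e)=\det(D\Phi_s)\,(D\Phi_s)^{-1}A\big((D\Phi_s)^{-T}e\big).
\]
Let $\phi(t)=t^2(1+t)^{p-2}$. Testing with $W_s$, and using that $Z$ is empty, gives $\int\phi(|\nabla W_s|)\le Cs\int|\nabla W_s|$. Hence $\int\phi(|\nabla W_s|)\le Cs^2$. Moreover,
\[
\big|\mathcal A_s(x,\nabla u+\nabla W_s)-A(\nabla u)-a\nabla W_s-sA_\xi(\nabla u)\big|\le C\big(s^2+\phi(|\nabla W_s|)\big).
\]
Thus $W_s/s$ is bounded in $W^{1,\min(p,2)}$. Any weak limit $\omega_\xi$ has its gradient in $L^2$ and vanishes a.e.\ outside $U\cap B$. By the density estimate in \eqref{eq:basic}, it belongs to $W_0^{1,2}(U\cap B)$. It is therefore the unique solution in this space of
\[
\dv\big(a\nabla\omega_\xi+A_\xi(\nabla u)\big)=0 .
\]
In particular $\omega_\xi$ is linear in $\xi$, and $W_s/s\to\omega_\xi$ in $L^1$.

On $T$ we have $Y=ua\nabla W_s-W_sa\nabla u+O(\cD+|W_s||F|)$. By \eqref{eq:elem}, the error has integral $o(s)$. Integrating by parts and using $u|\nabla a|\le C$, we get
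\[
-\int_{\{W_s<0\}}Y\cdot\nabla\eta=-\int W_s^-\big(\dv(ua\nabla\eta)+a\nabla u\cdot\nabla\eta\big)+o(s)\le C\int_TW_s^-+o(s).
\]
Divide \eqref{eq:local} by $s$ and let $s\to0$. We find that, for every $\xi$, the maximum of
\begin{equation}\label{eq:family}
\Lambda\int_U\dv\xi+\sum_i\Big(c_1\int A_\xi(\nabla u^i)\cdot\nabla u^i-\int_Tf_i\,\omega^i_\xi\Big)
\end{equation}
over $\Lambda\in[\varepsilon,1/\varepsilon]$ and measurable $f_i:T\to[0,C]$ is nonnegative. Here $C$ does not depend on $\xi$.

The expressions \eqref{eq:family} form a convex set of linear functionals of $\xi$, which is compact for pointwise convergence. If it did not contain $0$, the Hahn--Banach theorem would give a field $\xi$ for which the maximum is negative. So \eqref{eq:family} vanishes identically for some $\Lambda$ and $f_i$.

Let $k^i\in W_0^{1,2}(U\cap B)$ solve $-\dv(A'(\nabla u^i)\nabla k^i)=f_i\chi_T$. Then $k^i\ge0$ and $-\int_Tf_i\omega_\xi^i=\int A_\xi(\nabla u^i)\cdot\nabla k^i$. Thus \eqref{eq:weakFB} holds with $h^i=c_1u^i+k^i$. The boundary Harnack principle gives the H\"older continuity of $h^i/u^i\ge c_1$ in a smaller ball $B'$.
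\end{proof}

As in \cite{ACS,FSS}, the H\"older continuity of the quotients reduces the system to a scalar problem. In the situation of Lemma \ref{lem:adjoint}, put
\[
\rho_i=\frac{u^i}{u^1},\qquad g_i=\frac{h^i}{u^i},\qquad Q=\Big(\frac{\Lambda}{(p-1)\sum_ig_i\rho_i^p}\Big)^{1/p}.
\]
By Lemmas \ref{lem:ratio} and \ref{lem:adjoint}, these functions are positive and H\"older continuous up to $\partial E$. For $x\in\partial E$ near $x_0$, interior estimates for $h^i-g_i(x)u^i$ give
\begin{equation}\label{eq:gradh}
\nabla h^i=g_i(x)\nabla u^i+O(|\cdot-x|^\alpha)\qquad\text{in }U .
\end{equation}

\begin{thm}\label{thm:C1a}
Under the assumptions of Theorem \ref{thm:flat}, $\partial E\cap B_{r/4}(x_0)$ is a $C^{1,\alpha}$ hypersurface. Near each of its points, $u^i$ and $h^i$ are $C^{1,\alpha}$ up to $\partial E$, and
\begin{equation}\label{eq:FB}
(p-1)\sum_{i=1}^mA(\nabla u^i)\cdot\nabla h^i=\Lambda\qquad\text{on }\partial E .
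\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{lem:adjoint} applies near each point of this set. By Theorem \ref{thm:flat}, every blowup at a nearby $x\in\partial E$ is a half-space map, with slopes $\lambda_i=\rho_i(x)\lambda_1$. Pass to the limit in \eqref{eq:weakFB}, using \eqref{eq:gradh} and \eqref{eq:half}. We get $(p-1)\sum_ig_i(x)\lambda_i^p=\Lambda$, that is, $\lambda_1=Q(x)$.

If the positive part of a smooth function $\phi$ with $\nabla\phi(x)\ne0$ touches $u^1$ at $x$ from below (above), blowing up gives $|\nabla\phi(x)|\le Q(x)$ (respectively $\ge$). Thus $u^1$ is a viscosity solution of
\[
\Delta_pu^1=0\ \text{ in }\{u^1>0\},\qquad|\nabla u^1|=Q\ \text{ on }\partial\{u^1>0\}.
\]
By \cite[Theorem 1.1]{FL}, there is $\bar\delta(n,p)>0$ such that the free boundary of such a solution is $C^{1,\alpha}$ in $B_{1/2}$, provided that it contains $0$, that $Q(0)=1$, that the H\"older seminorm of $Q$ is at most $\bar\delta$, and that $(x_n-\bar\delta)^+\le u^1\le(x_n+\bar\delta)^+$ in $B_1$. After normalization, these conditions hold at a sufficiently small scale around each of our points.

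Now $u^i$ is $C^{1,\alpha}$ up to the boundary by \cite{Lie}, and then so is $h^i$ by Schauder theory. Condition \eqref{eq:FB} restates $|\nabla u^1|=Q$.
\end{proof}

\begin{cor}\label{cor:analytic}
Under the same assumptions, $\partial E\cap B_{r/4}(x_0)$ is analytic and is contained in $\cR$, and $\uu|_U$ is analytic up to it.
\end{cor}

\begin{proof}
We use the hodograph method of \cite{KNS}. Take the point under consideration as the origin, with $\nabla u^i(0)=\lambda_ie_n$ and $\nabla h^i(0)=\tau_ie_n$, where $\lambda_i,\tau_i>0$. Let $y=(x',u^1/\lambda_1)$ and $\psi(y)=x_n$. Regard
\[
\Theta=(\psi,u^2,\dots,u^m,h^1,\dots,h^m)
\]
as a $C^{1,\alpha}$ function of $y$ in a half-ball. We have $\nabla_x=P\nabla_y$, where $Pe=(e'-e_n\nabla'\psi/\psi_n,\,e_n/\psi_n)$ for a vector $e=(e',e_n)$. An equation $\dv_xX=0$ becomes $\dv_y(\psi_nP^TX)=0$. So the $2m$ equations and \eqref{eq:FB} take the form
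\[
\dv\mathcal A(\nabla\Theta)=0\ \text{ in }\{y_n>0\},\qquad\Theta_2=\dots=\Theta_{2m}=0,\quad b(\nabla\Theta)=0\ \text{ on }\{y_n=0\},
\]
with $\mathcal A$ and $b$ analytic near $\nabla\Theta(0)$.

We linearize at $\nabla\Theta(0)$, and denote variations by a dot, with $\dot u^1=0$. The variations of $\nabla_xu^i$ and $\nabla_xh^i$ are the gradients of $w_i=\dot u^i-\lambda_i\dot\psi$ and $k_i=\dot h^i-\tau_i\dot\psi$. The variation of $\psi_nP^T$ does not contribute, since its columns are divergence free. Let $\cL=\Delta+(p-2)\partial_{nn}$. The linearized equations are
\[
\lambda_i^{p-2}\cL w_i=0,\qquad\lambda_i^{p-2}\cL k_i+(p-2)\lambda_i^{p-3}\tau_i\cL w_i=0 .
\]
After multiplication by an invertible matrix, they read $\cL\dot\Theta=0$. The last boundary condition becomes
\[
\sum_i(p-1)\lambda_i^{p-2}\tau_i\,\partial_nw_i+\lambda_i^{p-1}\partial_nk_i=0 ,
\]
in which $\partial_n\dot\psi$ has the coefficient $-p\sum_i\lambda_i^{p-1}\tau_i\ne0$. The linearized problem is thus triangular. It consists of $2m-1$ Dirichlet problems for $\cL$, followed by one Neumann problem. In particular it is elliptic and satisfies the complementing condition. It also inherits the scalar $C^{1,\alpha}$ Schauder estimate for right sides in divergence form.

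The tangential difference quotients of $\Theta$ solve linear problems whose coefficients are bounded in $C^\alpha$ and, near $0$, are close to the constant ones above. By the usual perturbation argument, they are bounded in $C^{1,\alpha}$. The equations then control $\partial_{nn}\Theta$, so $\Theta\in C^{2,\alpha}$. A $C^{2,\alpha}$ solution of an analytic elliptic system with complementing boundary conditions is analytic up to the boundary; see \cite{ADN} and \cite[Section 6.8]{Mor}. The free boundary is the graph of $\psi(\cdot,0)$.
\end{proof}

Flatness in a fixed ball is stable under uniform convergence, up to an arbitrarily small loss. So for any sequence $\uu_k$ converging to a blowup $\uu_0$, Corollary \ref{cor:analytic} gives:
\begin{equation}\label{eq:usc}
\text{no regular point of $\uu_0$ is a limit of singular points of the maps $\uu_k$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
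At a point of $\cR$, the minimizer is $\sigma_1$-flat at small scales. By Corollary \ref{cor:analytic}, $\cR$ is open and analytic, and $\Sigma$ is compact.

For the dimension we use porosity, as in \cite{DPF}. There is $c>0$ such that every ball $B_r(x)$ with $x\in\partial E$ and $r\le c$ contains a ball of radius $cr$ which is centered on $\partial E$ and misses $\Sigma$. Otherwise, by \eqref{eq:usc}, some blowup would have no regular point in $B_{1/2}$, contrary to Lemma \ref{lem:ae}.

Take a system of dyadic cubes on the Ahlfors regular set $\partial E$. Within a bounded number of generations, every small cube has a descendant that misses $\Sigma$. Hence the cubes of size $r$ that meet $\Sigma$ have total measure at most $Cr^\delta$, for some $\delta>0$. There are at most $Cr^{-(n-1-\delta)}$ of them.
\end{proof}

\section{The singular set (cases $p=2$ and $n=2$)}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
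For $p=2$ the set $Z$ is empty, and \eqref{eq:basic} implies that $U$ is NTA; see \cite[Theorem 4.8]{ACS} and \cite[Lemma 5.2]{FSS}. The NTA property passes to blowups. By Corollary \ref{cor:single} and Lemmas \ref{lem:ratio} and \ref{lem:multiplier}, every blowup is a constant vector times a global minimizer of $\int|\nabla w|^2+\chi_{\{w>0\}}$.

By \cite{W}, the singular set of such a minimizer is empty if $n<n^*$, is discrete if $n=n^*$, and has dimension at most $n-n^*$ otherwise. For $n<n^*$ we conclude by \eqref{eq:usc}. If $\cH^s(\Sigma)>0$ for some $s>0$, blow up at a point where $\Sigma$ has positive upper $\cH^s_\infty$-density. By \eqref{eq:usc}, the singular set of the limit has positive $\cH^s$ measure. So $s\le n-n^*$.

Let $n=n^*$, and suppose that $0$ is an accumulation point of $\Sigma$. Lemma \ref{lem:adjoint} applies at $0$. As in \eqref{eq:gradh}, we have $\nabla u^i=\rho_i(0)\nabla u^1+O(|x|^\alpha)$. By \eqref{eq:weakFB}, the function $w=u^1/Q(0)$ satisfies
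\[
\int_UA_\xi(\nabla w)\cdot\nabla w+\dv\xi=O\Big(\int|x|^\alpha|D\xi|\Big).
\]
Letting $\xi$ approach $x\chi_{B_r}$, the computation of \cite{W} gives, for almost every small $r$,
\[
\frac d{dr}\Big(\frac1{r^n}\int_{U\cap B_r}(|\nabla w|^2+1)-\frac1{r^{n+1}}\int_{\partial B_r}w^2\Big)\ge\frac2{r^{n+2}}\int_{\partial B_r}(x\cdot\nabla w-w)^2-Cr^{\alpha-1}.
\]
Hence the blowups centered at $0$ are homogeneous. Take $x_k\in\Sigma\setminus\{0\}$ with $x_k\to0$, and blow up with $r_k=|x_k|$. By \eqref{eq:usc}, the limit has a ray of singular points, which is impossible.
\end{proof}

For the rest of the paper $n=2$. Since $n^*>2$, we may assume $p\ne2$. We use the fact that a nonconstant planar $p$-harmonic function has isolated critical points \cite{Man}.

\begin{lem}\label{lem:cutoff}
There are $\kappa,C>0$ such that every blowup has the following properties. Condition {\rm(H)} holds at all points of $U$. For each $R>0$ there is a Lipschitz function $\eta_R:\R^2\to[0,1]$ with
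\[
\eta_R=1\text{ on }B_R,\quad\eta_R=0\text{ outside }B_{4R},\quad|\nabla\eta_R|\le C/R,\quad\nabla\eta_R=0\text{ on }Z_\kappa .
\]
\end{lem}

\begin{proof}
The functions $u^i(x+d(x)\,\cdot)/d(x)$, $x\in U$, are precompact in $C^1_{\rm loc}(B_1)$. Their limits are nonconstant and $p$-harmonic. By compactness, there is $\kappa$ such that each $\hat B_x\setminus\check B_x$ contains a concentric annulus of width $\kappa d(x)$ that misses $Z_\kappa$. This gives (H).

Consider a rectifiable path from $\overline B_R$ to $\partial B_{4R}$, and let $\ell$ be its length outside $Z_\kappa$. Let $\mathfrak m$ be the image of this part of the length measure under $x\mapsto|x|$. For each $\rho\in(R,2R)$, choose a point $x$ of the path with $|x|=\rho$. The values of $\rho$ for which $x\in E$ have measure at most $\ell$. If $x\in U$, the path crosses the annulus around $x$, so $\mathfrak m\big((\rho-d(x),\rho+d(x))\big)\ge\kappa d(x)$. By the weak maximal inequality, these values of $\rho$ have measure at most $C\ell/\kappa$. Hence $\ell\ge cR$.

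Let $\varrho(x)$ be the infimum of the lengths outside $Z_\kappa$ of the paths from $\overline B_R$ to $x$. This function is $1$-Lipschitz and is locally constant on the open set $Z_\kappa$. We take $\eta_R=(1-\varrho/(cR))^+$.
\end{proof}

By \eqref{eq:chain}, the number of components of $U$ is bounded uniformly over all blowups. Let $N_0$ be its maximum.

\begin{lem}\label{lem:plane}
Let $\uu$ be a blowup such that $U$ has $N_0$ components, and let $O$ be one of them. Then $w=u^1\chi_O$ satisfies \eqref{eq:AC} for some $\lambda>0$.
\end{lem}

\begin{proof}
Consider a blowdown $\uu_\infty$. After passing to a subsequence, each component of $U_\infty$ determines a component $O'$ of $U$ such that its compact subsets eventually lie in $O'/R$. This assignment is onto by \eqref{eq:chain}, so it is a bijection by the maximality of $N_0$. Thus $O$ corresponds to a single component $O_\infty$, and (C) holds. By Lemma \ref{lem:ratio}, $u^i=\lambda_iw$ on $O$ for some constants $\lambda_i>0$.

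In view of Lemma \ref{lem:multiplier}, suppose that an admissible $y$ has $\cE(y)<0$ and $\cV(y)<0$. Then $y^i=\lambda_iy+u^i\chi_{U\setminus O}$ defines an improving competitor. After a dilation we may assume $S\subset B_{\theta/4}$. Let $\uu_k\to\uu$ be rescalings of the minimizer. Define $\yy_k$ by \eqref{eq:glue}, with $\psi=1$ on $B_{\theta/2}$ and $\spt\psi\subset B_\theta$. Take the replacements in balls whose radii tend to infinity slowly.

By \eqref{eq:rough}, the replacements converge along a subsequence to functions $z^i$, weakly in $W^{1,p}_{\rm loc}$ and in $C^1_{\rm loc}(U')$. These are $p$-harmonic in $U'$, and they vanish quasi-everywhere outside $U'$. The last fact holds in $B_{\theta/2}$ because $\yy_k=\yy$ there, and elsewhere by the density of $E$. We may therefore restrict the test functions in \eqref{eq:kato} and \eqref{eq:energy} to unions of components.

Define $W^i$ and $Y^i$ from $z^i$ and $u^i$. Outside $B_1$, the fields $Y_k\chi_{\{W_k<0\}}$ are locally bounded in $L^{p/(p-1)}$ and converge a.e. So \eqref{eq:local} passes to the limit, with $\eta=\eta_R$ and $R\ge1$. The part of the flux integral over $U\setminus O$ is nonnegative, by \eqref{eq:kato} with $\zeta=\eta_R$ on these components. Together with \eqref{eq:energy} on $O$, this gives
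\begin{equation}\label{eq:two}
-\sum_i\int_{O\cap\{W^i<0\}}Y^i\cdot\nabla\eta_R\ge c>0,\qquad-\int_OY^i\cdot\nabla\eta_R\le0\quad\text{for each }i ,
\end{equation}
with $c$ independent of $R$.

Fix $i$. By Lemma \ref{lem:layer} and Fatou's lemma, $W$ is bounded, and for all $\kappa'>0$ and $\tau\ge1$,
\begin{equation}\label{eq:layer2}
\int_{O\cap\{d<\tau\}\setminus(Z_{\kappa'}\cup B_1)}|W|+|Y|\le C_{\kappa'}\tau .
\end{equation}
By \eqref{eq:kato}, $\mathfrak m=-\dv(Y\chi_{O\cap\{W<0\}})$ is a nonnegative measure outside $\overline B_1$. Testing it with $\eta_R-\eta_2$ and using \eqref{eq:layer2}, we see that it has finite mass outside $B_8$.

We now blow down. Let $\omega_R=RW(R\,\cdot)$ and $X_R=RY(R\,\cdot)$ on $O/R$. Let $O^*$ be $O_\infty$ with the critical points of all the $u^j_\infty$ removed; it is connected. By \eqref{eq:layer2} and interior estimates, along a subsequence,
\[
\omega_R\to\omega,\qquad X_R\to X=u_\infty a\nabla\omega-\omega a\nabla u_\infty
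\]
locally uniformly in $O^*$, where $a=A'(\nabla u_\infty)$ and $\dv(a\nabla\omega)=0$. The tails of $\mathfrak m$ tend to zero, so
\[
0=\dv(X\chi_{\{\omega<0\}})=-u_\infty\dv(a\nabla\omega^-)\qquad\text{in }O^* .
\]
By the strong maximum principle, either $\omega\ge0$ or $\omega<0$ throughout $O^*$.

The integrals in \eqref{eq:two} are integrals of $X_R\cdot\nabla(\eta_R(R\,\cdot))$. Since $\nabla\eta_R$ vanishes on $Z_\kappa$, estimate \eqref{eq:layer2} shows that the points within distance $\tau$ of $E/R$ contribute at most $C\tau$, once $\tau R\ge1$. The other contributing points lie in a fixed compact subset of $O^*$. Therefore, if $\omega\ge0$, the integral of $Y\cdot\nabla\eta_R$ over $O\cap\{W<0\}$ tends to $0$. If $\omega<0$, it differs by $o(1)$ from the integral over $O$. In both cases its lower limit is nonnegative. As this holds for every $i$, it contradicts the first inequality in \eqref{eq:two}.
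\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $\uu$, $O$, $w$ and $\lambda$ be as in Lemma \ref{lem:plane}. We follow the planar argument of \cite{AC}, using the cutoffs of Lemma \ref{lem:cutoff}.

First we show that $\ell:=\sup_O|\nabla w|$ equals $\lambda$. Take $x_k\in O$ with $|\nabla w(x_k)|\to\ell$, and rescale by $d(x_k)$ at a nearest point of $E$. In the limit $\tilde\uu$, the function $|\nabla\tilde u^1|$ attains its maximum $\ell$ over some component $\tilde O$ at an interior point. By the strong maximum principle for directional derivatives, $\nabla\tilde u^1$ is constant on $\tilde O$. So $\tilde O$ is a half-plane. Its boundary contains a regular point of $\tilde\uu$, by Lemma \ref{lem:ae}. By (b), near this point the approximating positivity sets consist only of the rescaled $O$. Thus \eqref{eq:stationary} passes to the limit there, and \eqref{eq:half} gives $\ell=\lambda$.

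Now fix $s,R>0$, and let $\phi=\frac sN\sum_{j=1}^N\eta_{4^jR}$ with $N$ large. Then $\phi=s$ on $B_R$, $\nabla\phi=0$ on $Z_\kappa$, $|\nabla\phi|\le\kappa/2$ and $\int|\nabla\phi|^2\le Cs^2/N$. The function $y=(w-\phi)^+$ is admissible. Testing the equation with $\min(w,\phi)$ gives $-\int_{\{w>\phi\}}A(\nabla w)\cdot\nabla\phi=\int_{\{w\le\phi\}}|\nabla w|^p$. Hence, by Taylor's formula,
\[
\cE(y)\le(p-1)\int_{\{w\le\phi\}}|\nabla w|^p+C\int|\nabla\phi|^2,\qquad\cV(y)=-|\{0<w\le\phi\}| .
\]
Now \eqref{eq:AC} yields
\[
\int_{B_R\cap\{0<w\le s\}}\lambda^p-|\nabla w|^p\le Cs^2/N .
\]
Letting $N\to\infty$, we find that $|\nabla w|=\lambda$ throughout $O$. By the maximum principle as above, $w$ is affine on $O$, and $O$ is a half-plane.

This applies to each of the $N_0$ components. Two disjoint half-planes would confine $E$ to a strip, contrary to the density estimate at large scales. So $N_0=1$. The argument therefore applies to every blowup, and every blowup is a half-space map. By Corollary \ref{cor:analytic}, $\Sigma=\emptyset$, and $\partial E$ is a compact analytic one-dimensional manifold.
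\end{proof}

\end{document}
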